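\documentclass[11pt,reqno]{amsart}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Wp}{\mathcal{W}_p(\mathcal{L}(W),\mathcal{N}(0,1))}
\newcommand*{\dif}{\mathop{}\!\mathrm{d}}
\begin{document}

\title[A Short Proof of Wasserstein-$p$ Bounds Under Local Dependence]{A Short Proof of the Wasserstein-$p$ Bounds for Locally Dependent Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
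\subjclass[2020]{60F05.}
\keywords{Normal approximation; Wasserstein distance; local dependence; Stein's method; quantile coupling}

\begin{abstract}
The rate in the central limit theorem can be measured in the Wasserstein-$p$ distance for any real $p\ge1$. For locally dependent sums, the optimal rate was obtained by Liu and Austern, who matched the cumulants of the sum with those of an independent sum and compared two Edgeworth expansions. In this paper we give a short, self-contained proof of their theorem. We apply Stein's equation once, to a test function built from the quantile coupling, and obtain an inequality that bounds the distance by lower powers of itself. The argument needs no Edgeworth expansion, no moment problem and no prior result for independent variables. The resulting bound is non-asymptotic and has fewer terms than the original one. It contains Bobkov's theorem for independent summands as a special case.
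\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The central limit theorem (CLT) says that a standardized sum $W=\sigma^{-1}\sum_{i\in I}X_i$ of many small, centered and weakly dependent random variables is close in law to $\mathcal N(0,1)$. One way to quantify this is the Wasserstein-$p$ distance
\[
\mathcal W_p(\mu,\nu):=\inf\bigl\{\|X-Y\|_p:\ X\sim\mu,\ Y\sim\nu\bigr\},\qquad p\ge1 .
\]
For \emph{i.i.d.} summands with $p+2$ finite moments, $\Wp$ is of order at most $|I|^{-1/2}$. This is due to \cite{Ess58} for $p=1$, to \cite{Rio09} for $p\le2$, and to \cite{Bob18} in general.

Many sums of interest, such as $m$-dependent random fields and U-statistics, are only locally dependent: each small group of summands is independent of everything outside a neighborhood of that group. Liu and Austern \cite{LA23} proved a bound on $\Wp$ for such sums and every real $p\ge1$. It gives the rate $|I|^{-1/2}$ when neighborhoods and moments are bounded and $\sigma^2$ is of order $|I|$, and it confirms a conjecture of \cite{Fan19}. Their proof first expands $\E[Wf(W)]$ and iterates this into an Edgeworth expansion. It then solves a Hamburger moment problem to find an \emph{i.i.d.} sum with the same cumulants as $W$. It concludes with three earlier theorems: the expansion of \cite{Bar86} for independent sums, the comparison of Wasserstein and Zolotarev distances in \cite{Rio09}, and the bound of \cite{Bob18}.

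We show that only the first of these steps is needed, and we shorten that step to a single induction. The only outside results we use are textbook facts of real analysis, such as Taylor's formula and the inequalities of H\"older and Hardy.

The main idea is to choose the test function after coupling. Let $(W,Z)$ be the quantile coupling of $W$ with a standard normal variable, and let $D:=\|W-Z\|_p$. We construct a function $h$ for which $\E[h(W)-h(Z)]$ is at least of order $D^p$, while $h^{(j)}(Z)$ is at most of order $|W-Z|^{p-j}$. Stein's equation for this $h$ gives
\begin{equation}\label{eq:idea}
D^p\le C_p\Bigl(\sum_{1\le j<p}|c_j|\,D^{p-j}+\text{Remainder}\Bigr),
\end{equation}
where $c_j$ is a multiple of the $(j+2)$-th cumulant of $W$. The theorem follows by solving this inequality for $D$.

\subsection{Related Literature}
For independent summands, \cite{Bob18} works with Edgeworth expansions, and \cite{Bon20} works with the Ornstein--Uhlenbeck semigroup and also covers random vectors. More general convex costs are studied in \cite{DMR26}.

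Under local dependence the usual tool is the method of \cite{Ste72}. It gave Wasserstein-$1$ bounds in \cite{BKR89}, Kolmogorov bounds in \cite{CS04}, and higher-order expansions in \cite{RR03}. The case $p=2$ was settled in \cite{Fan19}, whose approach was extended to other kinds of weak dependence in \cite{HL26}. Multivariate bounds appear in \cite{FK23,ZX26}; for $p\ge2$ their rates are slower than $|I|^{-1/2}$. The proof in \cite{LA23} is the only earlier one that we know for the full theorem.

Our argument owes several ideas to earlier work. Apart from its constants, the expansion in Lemma~\ref{lem:expansion} is Proposition~B.1 and Corollary~B.5 of \cite{LA23}. Our proof of it is different, but it keeps the device of removing and restoring a neighborhood from \cite{BKR89,Fan19,LA23}. Lemma~\ref{lem:test} refines Theorem~3.1 of \cite{Rio09}. Parts (a) and (c) are in essence Rio's inequality, and part (b) is the addition that makes \eqref{eq:idea} possible. Its proof combines the parametrization of monotone graphs in \cite{Min62} with smoothing at a variable scale, as for the regularized distance in \cite[Chapter~VI]{Ste70}. Lemma~\ref{lem:stein} is of a known type; see \cite{Bar86,Dal08} for uniform bounds and \cite{Mey84} for Gaussian $L^r$ bounds. We include a short proof, based on the semigroup formula of \cite{Bar90}. Finally, an inequality with $\mathcal W_2$ on both sides already occurs in \cite{Fan19,HL26}, where it is combined with cumulant matching and the theorem for independent sums.

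\subsection{Paper Outline}
Section~\ref{sec:notation} fixes the notation and Section~\ref{sec:main} states the main theorems. Sections~\ref{sec:mdep} and~\ref{sec:ustat} specialize them to $m$-dependent fields and U-statistics. Section~\ref{sec:overview} explains the method. Appendix~\ref{app:main} states three lemmas and deduces Theorem~\ref{thm:main} from them. The lemmas are proved in Appendices~\ref{app:expansion}, \ref{app:test} and~\ref{app:stein}, and the remaining results in Appendix~\ref{app:other}.

\section{General Notations}\label{sec:notation}

\subsection*{Notations for exponents and constants}
Throughout, $p\ge1$ is a real number, and
\[
k:=\lceil p\rceil,\qquad \omega:=p+1-k\in(0,1].
\]
The symbols $c$, $C$ and $C_p$ denote positive constants that depend only on $p$ and may change from line to line.

\subsection*{Notations for functions}
The $j$-th derivative of $f:\R\to\R$ is $f^{(j)}$, and $\|f\|_\infty:=\sup|f|$.

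\subsection*{Notations for probability distributions}
A random variable $X$ has law $\mathcal L(X)$ and $L^r$ norm $\|X\|_r$. The letter $Z$ always denotes a standard normal variable, with density $\varphi$ and distribution function $\Phi$. We put $\Phi^c:=1-\Phi$.

\section{Main Theorems}\label{sec:main}

Let $(X_i)_{i\in I}$ be a finite family of centered, square-integrable random variables, and set
\[
W:=\sigma^{-1}\sum_{i\in I}X_i,\qquad \sigma^2:=\operatorname{Var}\Bigl(\sum_{i\in I}X_i\Bigr)>0 .
\]
Our bounds hold for every such family, so they apply to each row of a triangular array.

We describe the dependence through \textbf{chains} of indices. The chains of length $1$ are the elements of $I$. Each chain $\bi=(i_1,\dots,i_q)$ of length $q\le k+1$ comes with a \textbf{neighborhood} $N(\bi)\subseteq I$, and the chains of length $q+1$ are the tuples $\bi j:=(i_1,\dots,i_q,j)$ with $j\in N(\bi)$. As in \cite{Fan19,LA23}, neighborhoods increase along a chain:
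\begin{equation}\label{eq:nested}
N(\bi)\subseteq N(\bi j).
\end{equation}
The local dependence conditions are the following.
\begin{description}
\item[{[LD-$\boldsymbol q$]}] For every chain $\bi$ of length $q$, the vector $(X_{i_1},\dots,X_{i_q})$ is independent of $(X_j)_{j\notin N(\bi)}$.
\end{description}

Next we recall the remainder terms of \cite{LA23}. A composition $\eta$ of $t$ cuts the list $(1,\dots,t)$ into consecutive nonempty blocks. Let $C^*(t)$ be the set of compositions in which every block, except possibly the last, has at least two elements. Write
\[
\eta\triangleright(Y_1,\dots,Y_t):=\prod_{\text{blocks }B\text{ of }\eta}\E\Bigl[\prod_{u\in B}Y_u\Bigr],
\qquad A_{\bi}:=\sum_{j\in N(\bi)}|X_j| .
\]
For an integer $1\le m\le k$ and a real number $\alpha\in(0,1]$, define
\begin{equation}\label{eq:R}
R_{m,\alpha}:=\sigma^{-(m+1+\alpha)}\sum_{\bi}\ \sum_{\eta\in C^*(m+2)}\eta\triangleright\bigl(|X_{i_1}|,\dots,|X_{i_{m+1}}|,A_{\bi}^{\alpha}\bigr),
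\end{equation}
where $\bi$ runs over the chains of length $m+1$. The power of $\sigma$ is implicit in the general definition of \cite{LA23}, and explicit in their formulas for $R_{1,1}$ and $R_{2,1}$.

\begin{theorem}\label{thm:main}
Let $p\ge1$, and suppose that \textup{[LD-$1$]} to \textup{[LD-$(k+1)$]} hold. Then
\begin{equation}\label{eq:main}
\Wp\le C_p\Bigl(\sum_{j=1}^{k-1}R_{j,1}^{1/j}+R_{k,\omega}^{1/p}\Bigr).
\end{equation}
\end{theorem}

\begin{remark}
Theorem~3.1 of \cite{LA23} concerns triangular arrays in which $R_{j,1}\to0$ for $j\le k-1$. It bounds the same distance, for all sufficiently late rows, by
\[
C_p\Bigl(\sum_{j=1}^{k-1}R_{j,1}^{1/j}+\sum_{j=1}^{k}R_{j,\omega}^{1/(j+\omega-1)}\Bigr).
\]
Since $k+\omega-1=p$, the last term here is $R_{k,\omega}^{1/p}$. Thus \eqref{eq:main} implies their theorem. It also shows that the terms $R_{j,\omega}^{1/(j+\omega-1)}$ with $j<k$ and the convergence assumption can be dropped.
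\end{remark}

The remainders are easy to estimate when the dependence is described by a graph.
\begin{description}
\item[{[LD*]}] There is a graph on $I$ such that $(X_j)_{j\in J_1}$ and $(X_j)_{j\in J_2}$ are independent whenever $J_1$ and $J_2$ are disjoint and no edge joins them.
\end{description}
In this case we let $N(\bi)$ consist of the entries of $\bi$ and all vertices adjacent to one of them. Then \eqref{eq:nested} and every condition [LD-$q$] hold. Let $M$ be an upper bound for $|N(\bi)|$ over chains of length at most $k+1$, and set
\[
L_s:=M^{s+1}\sigma^{-(s+2)}\sum_{i\in I}\E\bigl[|X_i|^{s+2}\bigr],\qquad s>0 .
\]
The next two statements recover Proposition~3.2 and Theorem~3.3 of \cite{LA23}.

\begin{proposition}\label{prop:graph}
Under \textup{[LD*]}, we have $R_{m,\alpha}\le 2^{m+2}(m+1)!\,L_{m+\alpha-1}$ for $1\le m\le k$ and $\alpha\in(0,1]$.
\end{proposition}

\begin{theorem}\label{thm:graph}
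Under \textup{[LD*]}, for every $p\ge1$,
\[
\Wp\le C_p\bigl(L_1+L_p^{1/p}\bigr)\le 2C_p\bigl(L_\omega^{1/\omega}+L_p^{1/p}\bigr).
\]
\end{theorem}

\section{Results for $m$-Dependent Random Fields}\label{sec:mdep}

Let $I\subset\mathbb Z^d$ be finite and let $m\ge0$ be an integer. The field $(X_i)_{i\in I}$ is called $m$-dependent if its restrictions to any two sets at $\ell^\infty$-distance greater than $m$ are independent.

\begin{corollary}\label{cor:mdep}
Let $(X_i)_{i\in I}$ be centered and $m$-dependent, and put $V:=\sigma^{-2}\sum_{i}\E[X_i^2]$. Then
\[
\Wp\le C_p(2m+1)^{2d}(1+V)^{1-1/p}\Bigl(\sigma^{-(p+2)}\sum_{i\in I}\E\bigl[|X_i|^{p+2}\bigr]\Bigr)^{1/p}.
\]
\end{corollary}

Independent summands correspond to $m=0$ and $V=1$. In that case the corollary is the bound in Theorem~1.1 of \cite{Bob18}.

\section{Application to U-Statistics}\label{sec:ustat}

\begin{corollary}\label{cor:ustat}
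Let $\xi_1,\xi_2,\dots$ be i.i.d., and let $\Psi$ be a symmetric measurable function of $m$ variables. Suppose that $\Psi(\xi_1,\dots,\xi_m)$ is centered and belongs to $L^{p+2}$, and that $\zeta:=\operatorname{Var}(\E[\Psi(\xi_1,\dots,\xi_m)\mid\xi_1])>0$. If $W_n$ is the standardization of
\[
\sum_{1\le i_1<\dots<i_m\le n}\Psi(\xi_{i_1},\dots,\xi_{i_m}),
\]
then $\mathcal W_p(\mathcal L(W_n),\mathcal N(0,1))=\mathcal O(n^{-1/2})$.
\end{corollary}

\section{Overview of the Proofs}\label{sec:overview}

Local dependence is used only to obtain the approximate Stein identity
\begin{equation}\label{eq:overview}
\E[Wf(W)-f'(W)]=\sum_{j=1}^{k-1}c_j\,\E[f^{(j+1)}(W)]+\text{Remainder}.
\end{equation}
To prove it, we allow each summand of $W$ to carry a weight in $[0,1]$. Switching off the weights in a neighborhood and applying the fundamental theorem of calculus then produces two expressions of the same form as the one we started with. A single induction therefore gives all orders.

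The difficulty in passing from \eqref{eq:overview} to $\mathcal W_p$ is already visible at $p=2$. If $f$ solves Stein's equation for an arbitrary $h$ with $\|h''\|_\infty\le1$, the term $c_1\E[f''(W)]$ can be of order $|c_1|$. This leads to a bound of order $|c_1|^{1/2}$, whereas the theorem requires $|c_1|$. In \cite{Fan19,LA23} such terms are cancelled against those of an independent sum. We keep them, and make them small through the choice of $h$. Wherever the quantile coupling moves mass by a distance $\lambda$, our $h'$ has size $\lambda^{p-1}$, points in the direction of the move, and varies on the scale $\lambda$. The solution $f$ inherits this smallness in Gaussian $L^r$ norms. Hence $\E|f^{(j+1)}(W)|\le CD^{p-j}$, which gives \eqref{eq:idea}.

\appendix

\section{Stein's Method with a Test Function Built from the Coupling}\label{app:main}

\subsection{Preliminaries and Notations}
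For an integer $m\ge0$, let $\mathcal C^{m,\omega}$ be the space of $m$ times continuously differentiable functions $g:\R\to\R$ with
\[
|g|_{m,\omega}:=\sup_{x\ne y}\frac{|g^{(m)}(x)-g^{(m)}(y)|}{|x-y|^\omega}<\infty .
\]
For such $g$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
|g(y)|\le\sum_{\ell=0}^m|g^{(\ell)}(x)|\,|y-x|^\ell+|g|_{m,\omega}|y-x|^{m+\omega}.
\end{equation}
Let $\mathcal P$ be the space of smooth functions on $\R$ whose derivatives of all orders grow at most polynomially. Define a linear map $\Theta:\mathcal P\to\mathcal P$ by
\begin{equation}\label{eq:theta}
\Theta h(x):=-\int_0^1\E\bigl[h'\bigl(tx+\sqrt{1-t^2}\,Z\bigr)\bigr]\dif t .
\end{equation}

\subsection{Key Lemmas}
The first lemma is the precise form of \eqref{eq:overview}.

\begin{lemma}[Local Expansion]\label{lem:expansion}
Assume \textup{[LD-$1$]} to \textup{[LD-$(k+1)$]}, and let $X_i\in L^{p+2}$ for all $i$. There are real numbers $c_1,\dots,c_{k-1}$ with $|c_j|\le R_{j,1}$ such that, for every $f\in\mathcal C^{k,\omega}$,
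\begin{equation}\label{eq:expansion}
\Bigl|\E[Wf(W)-f'(W)]-\sum_{j=1}^{k-1}c_j\,\E[f^{(j+1)}(W)]\Bigr|\le R_{k,\omega}\,|f|_{k,\omega}.
\end{equation}
\end{lemma}

The second lemma supplies the test function.

\begin{lemma}[Test Function]\label{lem:test}
Let $T:\R\to\R$ be nondecreasing, and put $W:=T(Z)$ and $\Delta:=W-Z$. Suppose that $D:=\|\Delta\|_p\in(0,\infty)$. Then there is $h\in\mathcal P$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\E[h(W)-h(Z)]\ge cD^p$.
\item $|h^{(j)}(Z)|\le C|\Delta|^{p-j}$ for $1\le j\le k-1$.
\item For every $s>0$ we can write $h=h_0+h_1$ with $h_0,h_1\in\mathcal P$ and
\[
\|h_0^{(k-1)}\|_\infty\le Cs^\omega,\qquad\|h_1^{(k)}\|_\infty\le Cs^{\omega-1}.
\]
\end{enumerate}
\end{lemma}

The third lemma transfers these estimates to the solution of Stein's equation.

\begin{lemma}[Stein Solution]\label{lem:stein}
Let $h\in\mathcal P$ and $f:=\Theta h$. Then
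\begin{equation}\label{eq:stein}
f'(x)-xf(x)=h(x)-\E[h(Z)],\qquad x\in\R .
\end{equation}
Moreover, let $1<r\le\infty$, and let $r'$ be the conjugate exponent. For every integer $j\ge0$,
\[
\|f^{(j+1)}(Z)\|_r\le(2+4r')\,\|h^{(j)}(Z)\|_r .
\]
\end{lemma}

For $r=\infty$ these norms are supremum norms over $\R$, since the functions are continuous.

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
We may assume that $R_{k,\omega}<\infty$, and this forces $X_i\in L^{p+2}$ for all $i$. Indeed, if $i\notin N(i)$, then $X_i$ is independent of itself and so vanishes almost surely. If $i\in N(i)$, then by \eqref{eq:nested} the chain $(i,\dots,i)$ contributes at least $\E[|X_i/\sigma|^{p+2}]$ to $R_{k,\omega}$. Thus Lemma~\ref{lem:expansion} applies.

Inequality \eqref{eq:expansion} involves $W$ only through its law. We may therefore take $W=T(Z)$, where $T:=F^{-1}\circ\Phi$ and $F^{-1}$ is the quantile function of $W$. Put $\Delta:=W-Z$ and $D:=\|\Delta\|_p$. Then $\Wp\le D<\infty$, and we may assume that $D>0$. Let $h$ be given by Lemma~\ref{lem:test}, and let $f:=\Theta h$.

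First we bound the H\"older seminorm of $f$. Given $x\ne y$, split $h$ as in Lemma~\ref{lem:test}(c) with $s=|x-y|$. By Lemma~\ref{lem:stein} with $r=\infty$,
\[
|f^{(k)}(x)-f^{(k)}(y)|\le2\|(\Theta h_0)^{(k)}\|_\infty+s\,\|(\Theta h_1)^{(k+1)}\|_\infty\le Cs^\omega .
\]
Hence $|f|_{k,\omega}\le C$.

Next we bound the lower derivatives. For $1\le\ell\le k-1$, Lemma~\ref{lem:stein} and Lemma~\ref{lem:test}(b) give
\begin{equation}\label{eq:lower}
\|f^{(\ell+1)}(Z)\|_{p/(p-\ell)}\le C\,\bigl\||\Delta|^{p-\ell}\bigr\|_{p/(p-\ell)}=CD^{p-\ell}.
\end{equation}
Let $1\le j\le k-1$. Applying \eqref{eq:taylor} to $f^{(j+1)}\in\mathcal C^{k-1-j,\omega}$, we get
\[
|f^{(j+1)}(W)|\le\sum_{\ell=j}^{k-1}|f^{(\ell+1)}(Z)|\,|\Delta|^{\ell-j}+C|\Delta|^{p-j}.
\]
We take expectations and use H\"older's inequality with exponents $p/(p-\ell)$ and $p/\ell$. Since $\||\Delta|^{\ell-j}\|_{p/\ell}\le D^{\ell-j}$ and $\E[|\Delta|^{p-j}]\le D^{p-j}$, it follows from \eqref{eq:lower} that
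\[
\E|f^{(j+1)}(W)|\le CD^{p-j}.
\]

Now Lemma~\ref{lem:test}(a), Stein's equation \eqref{eq:stein} and the expansion \eqref{eq:expansion} yield
\[
cD^p\le\E[h(W)-h(Z)]=\E[f'(W)-Wf(W)]\le C\Bigl(\sum_{j=1}^{k-1}|c_j|D^{p-j}+R_{k,\omega}\Bigr).
\]
One of the $k$ terms in the parentheses must be at least $cD^p/(Ck)$. Therefore
\begin{equation}\label{eq:final}
D\le C_p\Bigl(\sum_{j=1}^{k-1}|c_j|^{1/j}+R_{k,\omega}^{1/p}\Bigr),
\end{equation}
and \eqref{eq:main} follows from $|c_j|\le R_{j,1}$.
\end{proof}

\section{Proof of Lemma \ref{lem:expansion}}\label{app:expansion}

\subsection{Notations and Definitions}
By rescaling, we assume that $\sigma=1$. For weights $a\in[0,1]^I$, write $W_a:=\sum_{j\in I}a_jX_j$. Thus $W=W_{\one}$, where $\one$ is the all-ones vector. A triple $(\bi,Y,a)$ is called \textbf{admissible} if
\begin{itemize}
\item $\bi$ is a chain of length $q\le k+1$;
\item $Y=X_{i_u}X_{i_{u+1}}\cdots X_{i_q}$ for some $1\le u\le q$;
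\item $a\in[0,1]^I$, and $a_j=1$ for all $j\notin N(\bi)$.
\end{itemize}
For such $\bi$ and $Y$, we define $\rho_s(\bi,Y)$ for real $s\in[0,k+2-q]$ by $\rho_0(\bi,Y):=\E|Y|$ and
\begin{align}
\rho_s(\bi,Y)&:=\E\bigl[|Y|A_{\bi}^s\bigr]+|\E Y|\;\E\bigl[A_{\bi}^s\bigr],&&0<s\le1,\label{eq:rhobase}\\
\rho_{s+1}(\bi,Y)&:=\sum_{j\in N(\bi)}\Bigl(\rho_s(\bi j,YX_j)+|\E Y|\,\rho_s(\bi j,X_j)\Bigr),&&s>0.\label{eq:rhorec}
\end{align}
By \eqref{eq:rhobase} with $s=1$, the recursion \eqref{eq:rhorec} also holds for $s=0$.

These quantities generate the remainders: for $1\le m\le k$ and $\alpha\in(0,1]$,
\begin{equation}\label{eq:rhoR}
\sum_{i\in I}\rho_{m+\alpha}(i,X_i)\le R_{m,\alpha}.
\end{equation}
To see this, apply \eqref{eq:rhorec} $m$ times and \eqref{eq:rhobase} once. These steps build the list $(X_{i_1},\dots,X_{i_{m+1}},A_{\bi}^\alpha)$ one entry at a time. Each new entry either joins the current product $Y$, or starts a new product and leaves behind the factor $|\E Y|$. So we obtain one term for each chain of length $m+1$ and each composition of $m+2$. A composition outside $C^*(m+2)$ produces a factor $|\E X_j|=0$. Every other term is at most the corresponding term of \eqref{eq:R}, because $|\E Y|\le\E|Y|$.

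\subsection{The Induction}

\begin{claim}
Let $(\bi,Y,a)$ be admissible, where $\bi$ has length $q$, and put $m:=k+1-q$. There are coefficients $b_\ell=b_\ell(\bi,Y,a)$ for $0\le\ell\le m$, polynomial in $a$, such that $b_0=\E Y$, $|b_\ell|\le\rho_\ell(\bi,Y)$, and
\[
\Bigl|\E[Yg(W_a)]-\sum_{\ell=0}^mb_\ell\,\E[g^{(\ell)}(W)]\Bigr|\le\rho_{m+\omega}(\bi,Y)\,|g|_{m,\omega}
\qquad\text{for all }g\in\mathcal C^{m,\omega}.
\]
\end{claim}

\begin{proof}
All expectations below are finite, because $g^{(\ell)}$ grows at most like $|x|^{m-\ell+\omega}$ and $q+m+\omega=p+2$. For $t\in[0,1]$, let $a(t)$ and $\one(t)$ be obtained from $a$ and $\one$ by multiplying the coordinates in $N(\bi)$ by $t$. The variable
\[
U:=W_{a(0)}=W_{\one(0)}=\sum_{j\notin N(\bi)}X_j
\]
is independent of $Y$ by [LD-$q$]. Hence
\begin{equation}\label{eq:swap}
\E[Yg(W_a)]-\E Y\,\E[g(W)]=\E\bigl[Y(g(W_a)-g(U))\bigr]-\E Y\,\E[g(W)-g(U)].
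\end{equation}

We use induction on $m$. Both $|W_a-U|$ and $|W-U|$ are at most $A_{\bi}$. So for $m=0$ the right side of \eqref{eq:swap} is at most $\rho_\omega(\bi,Y)|g|_{0,\omega}$ in absolute value, as claimed.

For $m\ge1$, the fundamental theorem of calculus turns the right side of \eqref{eq:swap} into
\[
\sum_{j\in N(\bi)}\int_0^1\Bigl(a_j\,\E\bigl[YX_j\,g'(W_{a(t)})\bigr]-\E Y\;\E\bigl[X_j\,g'(W_{\one(t)})\bigr]\Bigr)\dif t .
\]
By \eqref{eq:nested}, the triples $(\bi j,YX_j,a(t))$ and $(\bi j,X_j,\one(t))$ are admissible. We apply the induction hypothesis to both, with the function $g'\in\mathcal C^{m-1,\omega}$. This gives the required expansion, with
\[
b_{\ell+1}(\bi,Y,a):=\sum_{j\in N(\bi)}\int_0^1\Bigl(a_j\,b_\ell(\bi j,YX_j,a(t))-\E Y\;b_\ell(\bi j,X_j,\one(t))\Bigr)\dif t .
\]
Since $0\le a_j\le1$, the recursion \eqref{eq:rhorec} with $s=\ell$ gives the bound on $b_{\ell+1}$. With $s=m-1+\omega$ it gives the bound on the error.
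\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:expansion}]
Apply the claim to $(i,X_i,\one)$ with $g=f$, and sum over $i\in I$. Writing $B_\ell:=\sum_ib_\ell(i,X_i,\one)$ and using \eqref{eq:rhoR}, we get
\begin{equation}\label{eq:B}
\Bigl|\E[Wf(W)]-\sum_{\ell=0}^kB_\ell\,\E[f^{(\ell)}(W)]\Bigr|\le R_{k,\omega}|f|_{k,\omega},
\end{equation}
and $|B_{j+1}|\le R_{j,1}$ for $1\le j\le k-1$. We have $B_0=\sum_i\E X_i=0$. The choice $f(x)=x$, for which $|f|_{k,\omega}=0$, gives $B_1=\E[W^2]=1$. The lemma follows with $c_j:=B_{j+1}$.
\end{proof}

\begin{remark}
Taking $f(x)=x^m$ with $m\le k$ in \eqref{eq:B} gives
\[
\E[W^{m+1}]=\sum_{\ell=0}^m\binom m\ell\,\ell!\,B_\ell\,\E[W^{m-\ell}].
\]
This is the recursion that defines the cumulants, so $c_j=\kappa_{j+2}(W)/(j+1)!$. The proof does not need this fact. Together with \eqref{eq:final}, it shows that $R_{j,1}$ may be replaced by $|\kappa_{j+2}(W)|$ in \eqref{eq:main} whenever $R_{k,\omega}<\infty$.
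\end{remark}

\section{Proof of Lemma \ref{lem:test}}\label{app:test}

\begin{proof}
\emph{Step 1: the displacement is a Lipschitz function of the midpoint.}
As $T$ is nondecreasing, for all $z,z'\in\R$ we have
\[
\bigl|(T(z)-z)-(T(z')-z')\bigr|\le\bigl|(T(z)+z)-(T(z')+z')\bigr| .
\]
Thus $\frac12(T(z)+z)\mapsto\frac12(T(z)-z)$ is a well-defined $1$-Lipschitz function on a subset of $\R$. Extend it to a $1$-Lipschitz function $\delta:\R\to\R$. With $S:=(W+Z)/2$, we then have
\[
\delta(S)=\Delta/2,\qquad W=S+\delta(S),\qquad Z=S-\delta(S).
\]

\emph{Step 2: the construction.}
Fix a smooth function $\psi:\R\to[0,1]$ that equals $1$ on $[-\frac14,\frac14]$ and vanishes outside $[-\frac12,\frac12]$. Put $\varepsilon:=D/8$ and $G:=\{y:|\delta(y)|>\varepsilon\}$. For $x\in\R$ and $y\in G$, let
\[
K(x,y):=\operatorname{sgn}(\delta(y))\,|\delta(y)|^{p-2}\,\psi\Bigl(\frac{x-y}{|\delta(y)|}\Bigr).
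\]
For a Borel set $B\subseteq G$, define $h_B$ by
\[
h_B(0):=0,\qquad h_B'(x):=\int_BK(x,y)\dif y .
\]
Our test function is $h:=h_G$.

The kernel and its $x$-derivatives vanish unless $|x-y|\le|\delta(y)|/2$. In that case, since $\delta$ is $1$-Lipschitz,
\begin{equation}\label{eq:compare}
\frac12\le\frac{\delta(x)}{\delta(y)}\le\frac32\qquad\text{and}\qquad|x-y|\le|\delta(x)| .
\end{equation}
So for $x$ in a bounded set only a bounded set of $y$ contributes, and there $|\delta(y)|$ is bounded above and away from zero. We may therefore differentiate under the integral as often as we like. For $j\ge1$ we have $|\partial_x^{j-1}K(x,y)|\le\|\psi^{(j-1)}\|_\infty|\delta(y)|^{p-1-j}$, and we integrate over an interval of length $2|\delta(x)|$. By \eqref{eq:compare},
\begin{equation}\label{eq:hB}
|h_B^{(j)}(x)|\le
\begin{cases}
C_{p,j}\,|\delta(x)|^{p-j}&\text{if }\delta(x)/\delta(y)\in[\frac12,\frac32]\text{ for some }y\in B,\\
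0&\text{otherwise,}
\end{cases}
\end{equation}
where $C_{p,j}$ depends only on $p$ and $j$. In the first case $\varepsilon/2\le|\delta(x)|\le|\delta(0)|+|x|$, so $h_B\in\mathcal P$.

\emph{Step 3: proof of \textup{(a)}.}
Let $\lambda:=|\Delta|/2=|\delta(S)|$. The interval with endpoints $Z$ and $W$ is $J:=[S-\lambda,S+\lambda]$, and the Lipschitz property gives $\Delta\cdot\delta(x)\ge0$ for $x\in J$. By \eqref{eq:compare}, $K(x,y)$ has the sign of $\delta(x)$ whenever it is nonzero. Hence
\[
h(W)-h(Z)=\int_J\int_G|K(x,y)|\dif y\dif x\ge0 .
\]
Suppose that $|\Delta|\ge D/2$, that is, $\lambda\ge2\varepsilon$. If $x$ and $y$ both lie within $\lambda/10$ of $S$, then $0.9\lambda\le|\delta(y)|\le1.1\lambda$. Therefore $y\in G$ and $|x-y|\le\lambda/5\le|\delta(y)|/4$, so that $|K(x,y)|=|\delta(y)|^{p-2}\ge c\lambda^{p-2}$. These pairs $(x,y)$ fill a square of area $\lambda^2/25$, and so $h(W)-h(Z)\ge c|\Delta|^p$. Taking expectations,
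\[
\E[h(W)-h(Z)]\ge c\,\E\bigl[|\Delta|^p\,;\,|\Delta|\ge D/2\bigr]\ge c\,(1-2^{-p})D^p .
\]

\emph{Step 4: proof of \textup{(b)} and \textup{(c)}.}
We have $|\delta(Z)|\le|\delta(S)|+|Z-S|=|\Delta|$. Since $p-j>0$ for $j\le k-1$, part (b) follows from \eqref{eq:hB}.

If $p=1$, then \eqref{eq:hB} gives $\|h'\|_\infty\le C$, and (c) holds with $h_0=0$. If $p>1$, then $k\ge2$, and we take
\[
h_0:=h_{G\cap\{|\delta|\le s\}},\qquad h_1:=h_{G\cap\{|\delta|>s\}}.
\]
By \eqref{eq:hB}, $h_0^{(k-1)}(x)$ vanishes unless $|\delta(x)|\le3s/2$, and there it is bounded by $C|\delta(x)|^{\omega}\le Cs^\omega$. Likewise, $h_1^{(k)}(x)$ vanishes unless $|\delta(x)|\ge s/2$, and there it is bounded by $C|\delta(x)|^{\omega-1}\le Cs^{\omega-1}$.
\end{proof}

\section{Proof of Lemma \ref{lem:stein}}\label{app:stein}

We use Hardy's inequality \cite[Theorem~327]{HLP52}: if $1<r\le\infty$ and $g\in L^r(0,1)$, then the function $u\mapsto u^{-1}\int_0^u|g(v)|\dif v$ has $L^r(0,1)$ norm at most $r'\|g\|_{L^r(0,1)}$. The case $r=\infty$ is immediate.

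\begin{proof}
Write $P_tg(x):=\E[g(tx+\sqrt{1-t^2}\,Z)]$. Gaussian integration by parts gives $\partial_tP_th=xP_th'-tP_th''$ for $0<t<1$. Integrating in $t$ and using \eqref{eq:theta}, we obtain \eqref{eq:stein}.

Let $H(x):=f^{(j+1)}(x)-xf^{(j)}(x)$. If $j=0$, then $H=h-\E[h(Z)]$. If $j\ge1$, then differentiating \eqref{eq:stein} and \eqref{eq:theta} gives
\[
H=h^{(j)}+jf^{(j-1)}=h^{(j)}-\int_0^1jt^{j-1}P_th^{(j)}\dif t .
\]
Each $P_t$ is a contraction of $L^r(\varphi(x)\dif x)$, by Jensen's inequality. So in both cases
\[
\|H(Z)\|_r\le2\|h^{(j)}(Z)\|_r .
\]

We have $(\varphi f^{(j)})'=\varphi H$, and $\varphi f^{(j)}$ vanishes at $\pm\infty$. For $x>0$ we also have $x\Phi^c(x)\le\int_x^\infty y\varphi(y)\dif y=\varphi(x)$. Therefore
\[
|xf^{(j)}(x)|=\frac{x}{\varphi(x)}\Bigl|\int_x^\infty H(y)\varphi(y)\dif y\Bigr|\le\frac1{\Phi^c(x)}\int_x^\infty|H(y)|\varphi(y)\dif y .
\]
In the variable $u=\Phi^c(x)$, the right side is $u^{-1}\int_0^u|g(v)|\dif v$ with $g:=H\circ(\Phi^c)^{-1}$. By Hardy's inequality, the restriction of $Zf^{(j)}(Z)$ to $\{Z>0\}$ has $L^r$ norm at most $r'\|H(Z)\|_r$. The same holds on $\{Z<0\}$ by symmetry. Since $f^{(j+1)}(x)=H(x)+xf^{(j)}(x)$, we conclude that
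\[
\|f^{(j+1)}(Z)\|_r\le(1+2r')\|H(Z)\|_r\le(2+4r')\|h^{(j)}(Z)\|_r .\qedhere
\]
\end{proof}

\section{Proofs of Other Results}\label{app:other}

\subsection{Proofs of Proposition \ref{prop:graph} and Theorem \ref{thm:graph}}

\begin{proof}[Proof of Proposition \ref{prop:graph}]
Assume that $\sigma=1$. Put $s:=m+1+\alpha$ and $x_i:=\|X_i\|_s$. For a chain $\bi$ of length $m+1$, define $y_{\bi}\ge0$ by $y_{\bi}^s:=M^{-1}\sum_{j\in N(\bi)}x_j^s$, so that $\|A_{\bi}\|_s\le My_{\bi}$. By H\"older's inequality in each block, every term of \eqref{eq:R} is at most
\[
M^\alpha x_{i_1}\cdots x_{i_{m+1}}y_{\bi}^\alpha\le M^\alpha\bigl(x_{i_1}^s+\dots+x_{i_{m+1}}^s+y_{\bi}^s\bigr).
\]

At most $(q-1)!\,M^{q-1}$ chains of length $q$ have a given vertex in a given position. Indeed, link each position $u\ge2$ of the chain to an earlier position whose entry is equal or adjacent to $i_u$. This produces one of $(q-1)!$ trees on $\{1,\dots,q\}$. Exploring that tree from the given position leaves at most $M$ choices for each further entry.

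Using this count with $q=m+1$ and $q=m+2$, we find that $\sum_{\bi}\sum_ux_{i_u}^s$ and $\sum_{\bi}y_{\bi}^s$ are each at most $(m+1)!\,M^m\sum_ix_i^s$. Since $|C^*(m+2)|\le2^{m+1}$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
We may assume that $L_p<\infty$. For $0<a\le s\le p$ we have
\begin{equation}\label{eq:interp}
L_s^{1/s}\le\beta:=\max\bigl(L_a^{1/a},L_p^{1/p}\bigr).
\end{equation}
Indeed, $s\mapsto L_s/\beta^s$ is a mixture of exponential functions, hence convex, and it is at most $1$ at $s=a$ and at $s=p$. Proposition~\ref{prop:graph} gives $R_{j,1}\le CL_j$ and $R_{k,\omega}\le CL_p$. The first inequality now follows from Theorem~\ref{thm:main} and \eqref{eq:interp} with $a=1$. The second follows from \eqref{eq:interp} with $a=\omega$ and $s=1$.
\end{proof}

\subsection{Proofs of Corollaries \ref{cor:mdep} and \ref{cor:ustat}}

\begin{proof}[Proof of Corollary \ref{cor:mdep}]
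Join two sites when their distance is at most $m$. Then [LD*] holds with $M=(k+1)(2m+1)^d$. Let $\Lambda:=\sigma^{-(p+2)}\sum_i\E[|X_i|^{p+2}]$. H\"older's inequality gives $L_1\le M^2V^{1-1/p}\Lambda^{1/p}$, and clearly $L_p^{1/p}\le M^2\Lambda^{1/p}$. Now apply Theorem~\ref{thm:graph}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ustat}]
Index the summands by the $m$-element subsets of $\{1,\dots,n\}$, and join two subsets when they intersect. Then [LD*] holds with $|I|\le n^m$ and $M=(k+1)m\,n^{m-1}$. Projecting the sum onto sums of functions of a single $\xi_i$ shows that $\sigma^2\ge n\binom{n-1}{m-1}^2\zeta$, which is of order $n^{2m-1}$. Hence $L_s=\mathcal O(n^{-s/2})$ for $s=1$ and $s=p$, and Theorem~\ref{thm:graph} applies.
\end{proof}

\end{document}
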